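\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[H\"older continuity for degenerate $p$-Laplacians]{Degenerate parabolic
$p$-Laplacian equations: Sobolev inequalities, subellipticity, and H\"older
continuity of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\partial_tu-\dv(|\sqrt Q\nabla u|^{p-2}Q\nabla u)=f$ for
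$1<p<\infty$, where $Q$ is any positive semidefinite matrix function with a
Lipschitz square root. We prove that bounded solutions satisfy interior H\"older
estimates if and only if $Q$ satisfies a subelliptic estimate in $L^p$. If some
positive power of $|Q^{-1}|$ is locally integrable, both are equivalent to a
Sobolev inequality with gain. We assume no doubling condition, no Poincar\'e
inequality, and nothing about commutators. The result is sharp in two respects. It
fails if $\sqrt Q$ is only H\"older continuous. It is also unstable: for every $p$
and in every dimension $N\ge3$ we construct a subelliptic $Q$, of any prescribed
finite smoothness, and a comparable measurable matrix whose equation has a bounded
discontinuous solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of weak solutions of the degenerate parabolic
$p$-Laplacian equation
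\begin{equation}\label{eq:model}
\partial_tu-\dv\big(|\sqrt Q\nabla u|^{p-2}Q\nabla u\big)=f
\quad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^N$ is open, $1<p<\infty$, $f$ is bounded, and $Q$ is a
symmetric, positive semidefinite matrix function.

Cruz-Uribe, Moen and Shao \cite{CMS} showed, for a weighted form of
\eqref{eq:model} with $f=0$, that one global Sobolev inequality with gain,
\begin{equation}\label{eq:intro-sob}
\|\varphi\|_{\sigma p}\le C\|\sqrt Q\nabla\varphi\|_p,\qquad\sigma>1,
\end{equation}
makes solutions bounded at positive times. When $p\ge2$ they also proved the
converse. For related elliptic results see \cite{CR}. Boundedness is the first half
of the De Giorgi--Nash--Moser theorem. We ask when the second half, H\"older
continuity, follows as well.

For uniformly elliptic $Q$ continuity is classical \cite{DiB}. For degenerate $Q$,
the known proofs use the geometry of small balls adapted to $Q$. They require a
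doubling condition and a Poincar\'e inequality on these balls: see
\cite{FKS,FL,CDG,SW,MRW} for elliptic equations and \cite{ACCN} for parabolic ones.
These properties hold for smooth H\"ormander vector fields \cite{Jer}, for nonsmooth
fields with enough derivatives to form the necessary commutators \cite{BBP,MM}, and
for certain diagonal Lipschitz fields \cite{FL,SW}. Korobenko, Rios, Sawyer and Shen
\cite{KRSS,KRSS2} allow a mild failure of doubling, but they still need Poincar\'e
and Orlicz--Sobolev inequalities on small balls. For linear equations with $C^\infty$
coefficients there is another route, since a subelliptic estimate alone implies
regularity \cite{KN,Hor,FP}. That argument depends on linearity and on
differentiating the equation many times.

We show that the second route is available for the nonlinear equation
\eqref{eq:model} as soon as $\sqrt Q$ is Lipschitz. This includes every positive
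semidefinite $Q\in C^{1,1}$. In this class, H\"older regularity is \emph{equivalent}
to a subelliptic estimate. Under a weak form of the integrability assumed in
\cite{CMS}, it is equivalent to the local form of \eqref{eq:intro-sob}. To our
knowledge these are the first necessary and sufficient conditions for H\"older
regularity of \eqref{eq:model} in this class.

The theory based on doubling and Poincar\'e inequalities cannot yield this result.
Its conclusions survive when $Q$ is replaced by a comparable measurable matrix, and
we prove that ours does not. In the language of Sawyer and Wheeden \cite{SW}, we
construct subelliptic $C^k$ vector fields that are not $L^\infty$-subelliptic.

The proof of regularity uses neither decay of oscillation nor intrinsic scaling, and
it treats all $p>1$ at once. We double the variables, as Kru\v zkov did for
conservation laws \cite{Kru}, and let the vector fields act on both variables
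simultaneously. Since the fields are Lipschitz, a cutoff to the set $|x-y|<\delta$
then has derivatives bounded independently of $\delta$. This is the cancellation
behind the commutator lemmas of Friedrichs \cite{Fri} and DiPerna and Lions
\cite{DL}. We combine it with a test function of Bernstein type and apply finitely
many steps of Moser iteration to $u(x,t)-u(y,t)$. The counterexample is in the
spirit of the examples of Lyons \cite{Lyo} and Benjamini \cite{Ben} on the
instability of the Liouville property, although the construction is different.

In Section~\ref{sec:main} we give the definitions and state our results.
Section~\ref{sec:sob} collects facts about degenerate Sobolev spaces, and
Section~\ref{sec:energy} contains the energy estimate in doubled variables. We prove
H\"older continuity in Section~\ref{sec:holder} and the equivalences in
Section~\ref{sec:equiv}. The discontinuous solution is constructed in
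Section~\ref{sec:example}.

\section{Statement of main results}\label{sec:main}

We begin with our standing assumption on $Q$.

\begin{hypothesis}\label{hyp:lip}
There are locally Lipschitz vector fields $X_1,\dots,X_m$ on $\Omega$ such that
$Q=\sum_jX_j\otimes X_j$.
\end{hypothesis}

If $\sqrt Q$ is locally Lipschitz we can take its columns. This is the case for every
positive semidefinite $Q\in C^{1,1}_{loc}(\Omega)$; see \cite{PS}. The rank of $Q$ may
vary from point to point.

We write $Xu=(X_1u,\dots,X_mu)$ and $X^*V=-\sum_j\dv(V_jX_j)$, so that
$|Xu|=|\sqrt Q\nabla u|$. For $U\subset\Omega$ open, $W^{1,p}_X(U)$ is the space of
$u\in L^p(U)$ such that $Xu\in L^p(U)$ in the sense of distributions.

We will allow coefficients. Let $A=A(x,t)$ be a measurable, symmetric $m\times m$
matrix function with
\begin{equation}\label{eq:ell}
\Lambda^{-1}I\le A\le\Lambda I,
\end{equation}
and put $\cA(x,t,\xi)=\langle A\xi,\xi\rangle^{(p-2)/2}A\xi$. The equation
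\begin{equation}\label{eq:main}
\partial_tu+X^*\cA(x,t,Xu)=f
\end{equation}
is \eqref{eq:model} with $Q$ replaced by the comparable matrix
$\sum_{i,j}A_{ij}X_i\otimes X_j$. When $A=I$ it is \eqref{eq:model} itself.

\begin{definition}
Given $f\in L^\infty(\Omega_T)$, a bounded weak solution of \eqref{eq:main} is a
function $u\in L^\infty(\Omega_T)$ such that $Xu\in L^p_{loc}(\Omega_T)$ and
\[
\iint\big(-u\,\partial_t\phi+\cA(x,t,Xu)\cdot X\phi\big)\,dx\,dt=\iint f\phi\,dx\,dt,
\qquad\phi\in C_c^\infty(\Omega_T).
\]
Solutions of the elliptic equation $X^*\cA(x,Xu)=f$ are the solutions independent of
$t$.
\end{definition}

Our second assumption says that $X$ controls some fractional Euclidean derivative.

\begin{hypothesis}\label{hyp:sub}
There is $\varepsilon\in(0,1]$ such that for every compact $K\subset\Omega$, every
Lipschitz function $\varphi$ supported in $K$, and every $h\in\R^N$,
\begin{equation}\label{eq:sub}
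\|\varphi(\cdot+h)-\varphi\|_p\le C_K|h|^\varepsilon\big(\|X\varphi\|_p+\|\varphi\|_p\big).
\end{equation}
\end{hypothesis}

By Proposition~\ref{prop:sob} below, \eqref{eq:sub} implies a local Sobolev inequality
with gain: for some $\sigma>1$ and the same functions $\varphi$,
\begin{equation}\label{eq:sob}
\|\varphi\|_{\sigma p}\le C_K\big(\|X\varphi\|_p+\|\varphi\|_p\big).
\end{equation}
We can now state our main result. As usual, $\sigma'=\sigma/(\sigma-1)$.

\begin{theorem}\label{thm:holder}
Let $1<p<\infty$. Suppose that Hypotheses~\ref{hyp:lip} and~\ref{hyp:sub} hold, and let
$\sigma$ be as in \eqref{eq:sob}. Let $A$ satisfy \eqref{eq:ell} and, for some
$\beta\in(0,1]$,
\begin{equation}\label{eq:Aholder}
|A(x,t)-A(y,t)|\le\Lambda|x-y|^\beta.
\end{equation}
Then every bounded weak solution $u$ of \eqref{eq:main} has a locally H\"older
continuous representative. More precisely, let
\[
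0<\alpha<\frac{\min\{\varepsilon,\beta/2\}}{3+2\sigma'},\qquad
\alpha_1=\frac{\alpha}{p(N+1+\alpha)}.
\]
Then on every compact subset of $\Omega_T$,
\begin{equation}\label{eq:holder}
|u(x,t)-u(y,s)|\le C\big(|x-y|^\alpha+|t-s|^{\alpha_1}\big).
\end{equation}
The constant depends on $u$ and $f$ only through upper bounds for $\|u\|_\infty$ and
$\|f\|_\infty$.
\end{theorem}

The next theorem shows that Hypothesis~\ref{hyp:sub} cannot be weakened.

\begin{theorem}\label{thm:equiv}
Let $1<p<\infty$ and suppose that Hypothesis~\ref{hyp:lip} holds. The following are
equivalent.
\begin{itemize}
\item[(i)] Hypothesis~\ref{hyp:sub} holds.
\item[(ii)] There is $\alpha>0$ such that for every open $U\subset\Omega$, the weak
solutions of \eqref{eq:model} in $U\times(0,T)$ with $|u|,|f|\le1$ are uniformly bounded
in $C^\alpha$ on each compact subset.
\item[(iii)] The same is true for the weak solutions of
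$-\dv(|\sqrt Q\nabla u|^{p-2}Q\nabla u)=f$ in $U$.
\end{itemize}
If $Q$ is invertible a.e.\ and $|Q^{-1}|^\theta\in L^1_{loc}(\Omega)$ for some $\theta>0$,
they are also equivalent to:
\begin{itemize}
\item[(iv)] The Sobolev inequality \eqref{eq:sob} holds for some $\sigma>1$.
\end{itemize}
\end{theorem}

We next apply this to the problem studied in \cite{CMS}. There, $\Omega$ is a bounded
domain, $N\ge3$, and $v$ is a weight such that
\begin{equation}\label{eq:CMS}
v\in L^1(\Omega),\qquad|\sqrt Q|^p\le v,\qquad|Q^{-1/2}|\in L^{p'}_{loc}(\Omega).
\end{equation}
The equation $\partial_tu=v^{-1}\dv(|\sqrt Q\nabla u|^{p-2}Q\nabla u)$ is solved by a
semigroup on $L^2_v(\Omega)$ with a completely accretive generator. Suppose that
\begin{equation}\label{eq:CMSsob}
\|\varphi\|_{L^{\sigma p}_v}\le C\|\sqrt Q\nabla\varphi\|_p,
\qquad\varphi\in C^{0,1}_c(\Omega),
\end{equation}
with $\sigma>1$. Let $q_0\ge1$, $q_0>\sigma'(2-p)$ and
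$u_0\in L_v^{\max\{q_0,2\}}(\Omega)$. By \cite[Section~2]{CMS}, the solution with initial
datum $u_0$ satisfies the ultracontractive bound
\begin{equation}\label{eq:ultra}
\|u(t)\|_\infty\le C\big(t^{-\sigma'}\|u_0\|_{L^{q_0}_v}^{q_0}\big)^{1/(\sigma'(p-2)+q_0)}.
\end{equation}

\begin{theorem}\label{thm:semigroup}
Suppose that Hypothesis~\ref{hyp:lip}, \eqref{eq:CMS} and \eqref{eq:CMSsob} hold, and
that $v$ and $1/v$ are locally bounded. Then for $u_0$ as above, the solution $u$ is
locally H\"older continuous in $\Omega\times(0,\infty)$.
\end{theorem}

For $p\ge2$ it is proved in \cite{CMS} that the bounds \eqref{eq:ultra} imply
\eqref{eq:CMSsob}. So in that range, under our other assumptions, ultracontractivity
itself implies H\"older continuity.

\begin{remark}\label{rem:lip}
In Hypothesis~\ref{hyp:lip}, Lipschitz continuity cannot be replaced by H\"older
continuity of any order less than one. Let $1-1/p<\theta<1$,
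$X_1=|x_1|^\theta\partial_1$, and $X_j=\partial_j$ for $j\ge2$. Hardy's inequality gives
$\||x_1|^{\theta-1}\varphi\|_p\le C\|X_1\varphi\|_p$. Treating the sets $|x_1|\le2|h|$ and
$|x_1|>2|h|$ separately, we get \eqref{eq:sub} with $\varepsilon=1-\theta$. On the other
hand, the functions $u_\delta=\max\{-1,\min\{1,x_1/\delta\}\}$ satisfy $Xu_\delta\to0$ in
$L^p_{loc}$. Hence their limit $\operatorname{sgn}x_1$ is a weak solution. For $p=2$ this
is the separation phenomenon of \cite{ERSZ}.
\end{remark}

Our last result shows that \eqref{eq:Aholder} cannot be dropped, even for diagonal
fields with many derivatives.

\begin{theorem}\label{thm:example}
Let $1<p<\infty$ and $k\in\mathbb N$. There are an even integer $s>0$ and $C^k$ functions
$a(x)\ge x^s$, $b(x,y)\ge x^s$ with the following properties. The vector fields
\[
X_1=\partial_x,\qquad X_2=a(x)\,\partial_y,\qquad X_3=b(x,y)\,\partial_z
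\]
on $\R^3$ satisfy Hypothesis~\ref{hyp:sub}. For some measurable $A$ satisfying
\eqref{eq:ell}, the equation $X^*\cA(\cdot,Xu)=0$ has a bounded weak solution near the
origin, no representative of which is continuous at the origin.
\end{theorem}

\begin{remark}
Adding variables gives examples in every dimension $N\ge3$. We do not treat measurable
$A$ when $N=2$. The fields in Theorem~\ref{thm:example} dominate the H\"ormander system
$\partial_x,x^s\partial_y,x^s\partial_z$, so they also satisfy the Fefferman--Phong
containment condition \cite{FP}. Theorem~\ref{thm:holder} applies to them, but no
continuity theorem that allows all measurable $A$ does.
\end{remark}

\section{Degenerate Sobolev spaces}\label{sec:sob}

From now on we assume Hypothesis~\ref{hyp:lip}. By Friedrichs' lemma \cite{Fri} (see
also \cite{GN}), the mollifications of $\varphi\in W^{1,p}_X(U)$ converge to $\varphi$ in
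$W^{1,p}_X(U')$ for every $U'\Subset U$. Hence the usual product, chain and truncation
rules hold. Moreover, compactly supported elements of $W^{1,p}_X$ may be used as test
functions and in \eqref{eq:sub} and \eqref{eq:sob}. For such functions we also have
\begin{equation}\label{eq:parts}
\int X\varphi\,dx=-\int\omega\varphi\,dx,\qquad
\omega=(\dv X_1,\dots,\dv X_m)\in L^\infty_{loc}(\Omega).
\end{equation}

\begin{prop}\label{prop:sob}
Hypothesis~\ref{hyp:sub} implies \eqref{eq:sob} for some $\sigma>1$. The converse holds
if $|Q^{-1}|^\theta\in L^1_{loc}(\Omega)$ for some $\theta>0$.
\end{prop}

\begin{proof}
Inequality \eqref{eq:sub} bounds the norm of $\varphi$ in $W^{\varepsilon/2,p}(\R^N)$, and
this space embeds in $L^{\sigma p}$ for some $\sigma>1$.

For the converse we may assume that $|h|$ is small. Let $K'\subset\Omega$ be a compact
neighborhood of $K$. The function
$\lambda(x)=\min_{|\xi|=1}\big(\sum_j(X_j(x)\cdot\xi)^2\big)^{1/2}$ is locally Lipschitz
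and equals $|Q^{-1}|^{-1/2}$ a.e. So the set $E=\{x\in K':\lambda(x)\le|h|^{1/2}\}$ has
measure at most $C|h|^\theta$. By H\"older's inequality,
\[
\|\varphi(\cdot+h)-\varphi\|_{L^p(E)}\le C|h|^{\theta/(p\sigma')}\|\varphi\|_{\sigma p}.
\]
If $x\in K'\setminus E$, then $\lambda\ge|h|^{1/2}/2$ on the segment from $x$ to $x+h$.
Therefore
\[
|\varphi(x+h)-\varphi(x)|\le2|h|^{1/2}\int_0^1|X\varphi(x+\tau h)|\,d\tau .
\]
Together with \eqref{eq:sob}, these estimates give \eqref{eq:sub}.
\end{proof}

\section{An energy estimate in doubled variables}\label{sec:energy}

In this section and the next, $u$ is a solution as in Theorem~\ref{thm:holder} and
$V=\cA(x,t,Xu)$. Constants may depend on the structural data, on bounds for
$\|u\|_\infty$ and $\|f\|_\infty$, and on the exponents and compact sets under
consideration. They never depend on the small parameter $\delta$.

We write $g^h$ for the mollification of $g$ in time. For $t$ away from $0$ and $T$, and for
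compactly supported $\phi\in W^{1,p}_X(\Omega)$,
\begin{equation}\label{eq:moll}
\int\big(\partial_tu^h\,\phi+V^h\cdot X\phi\big)\,dx=\int f^h\phi\,dx.
\end{equation}
Take $\phi=\zeta^pu^h$ with $0\le\zeta\in C_c^\infty(\Omega_T)$, integrate in time, let
$h\to0$, and apply Young's inequality. This gives the Caccioppoli estimate
\begin{equation}\label{eq:cacc}
\iint_{\cU}|Xu|^p\,dx\,dt\le C,\qquad\cU\Subset\Omega_T.
\end{equation}

We now regard $u$, $Xu$ and $V$ as functions of $(x,y,t)$ in two ways. Let $u_1,\xi_1,V_1$
be their values at $(x,t)$, and let $u_2,\xi_2,V_2$ be their values at $(y,t)$. Put
\[
D=u_1-u_2,\qquad S=|\xi_1|+|\xi_2|,\qquad R=|\xi_1-\xi_2|,\qquad Z=X^x+X^y,
\]
where the superscript names the variable in which $X$ acts. Thus $Zu_i=\xi_i$.

For every $p>1$ the map $\xi\mapsto|\xi|^{p-2}\xi$ satisfies the standard monotonicity and
continuity inequalities with the weight $S^{p-2}$. Moreover, replacing $A$ by another
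matrix $A'$ satisfying \eqref{eq:ell} changes $\cA$ by at most $C|A-A'||\xi|^{p-1}$. Hence,
for $|x-y|\le\delta$,
\begin{equation}\label{eq:structure}
\begin{gathered}
V_1\cdot\xi_1+V_2\cdot\xi_2\ge cS^p,\qquad|V_1|+|V_2|\le CS^{p-1},\\
(V_1-V_2)\cdot(\xi_1-\xi_2)\ge cS^{p-2}R^2-C\delta^\beta S^p,\qquad
|V_1-V_2|\le CS^{p-2}R+C\delta^\beta S^{p-1}.
\end{gathered}
\end{equation}
All terms are understood to vanish where $S=0$.

\begin{lem}\label{lem:pointwise}
Let $k>2$ and $\Psi(u_1,u_2)=(M+u_1^2+u_2^2)|u_1-u_2|^k$. Denote the partial derivatives of
$\Psi$ by subscripts. If $M$ is large enough, then for $|x-y|\le\delta$,
\[
\sum_{i,j=1}^2\Psi_{ij}\,V_i\cdot\xi_j\ge c|D|^kS^p-C\delta^{\beta k/2}S^p.
\]
\end{lem}

\begin{proof}
The left side equals
\begin{multline*}
2|D|^k(V_1\cdot\xi_1+V_2\cdot\xi_2)
+k(k-1)(M+u_1^2+u_2^2)|D|^{k-2}(V_1-V_2)\cdot(\xi_1-\xi_2)\\
+2k|D|^{k-2}D\big[(u_1V_1+u_2V_2)\cdot(\xi_1-\xi_2)+(V_1-V_2)\cdot(u_1\xi_1+u_2\xi_2)\big].
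\end{multline*}
Since $u$ is bounded, \eqref{eq:structure} shows that this is at least
\[
2c|D|^kS^p+cM|D|^{k-2}S^{p-2}R^2-C_1|D|^{k-1}S^{p-1}R-C_2\delta^\beta|D|^{k-2}S^p,
\]
where $C_1$ does not depend on $M$. By Young's inequality,
\begin{align*}
C_1|D|^{k-1}S^{p-1}R&\le\tfrac c2|D|^kS^p+\tfrac{C_1^2}{2c}|D|^{k-2}S^{p-2}R^2,\\
C_2\delta^\beta|D|^{k-2}&\le\tfrac c2|D|^k+C\delta^{\beta k/2}.
\end{align*}
It remains to choose $M\ge C_1^2/(2c^2)$.
\end{proof}

For $\cU\Subset\Omega_T$ and small $\delta$, define
\[
I_q(\cU,\delta)=\delta^{-N}\iint_{\cU}\int_{B(x,\delta)}|u(x,t)-u(y,t)|^q\,dy\,dx\,dt.
\]
Here and below all balls are Euclidean. Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$
and $\chi=1$ on $B(0,1/2)$. Given $\zeta\in C_c^\infty(\cU)$ with $0\le\zeta\le1$, let
\[
\eta(x,y,t)=\zeta(x,t)\,\chi\Big(\frac{x-y}\delta\Big),\qquad d\mu=\delta^{-N}dx\,dy.
\]
Since
$Z_j\big[\chi(\frac{x-y}\delta)\big]=\delta^{-1}(X_j(x)-X_j(y))\cdot\nabla\chi(\frac{x-y}\delta)$
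and $X_j$ is Lipschitz, we have, uniformly in $\delta$,
\begin{equation}\label{eq:cutoff}
|Z\eta|+|\partial_t\eta|\le C.
\end{equation}

\begin{prop}\label{prop:energy}
If $q\ge p$ and $\delta$ is small, then
\begin{equation}\label{eq:energy}
\operatorname*{ess\,sup}_t\int\eta^p|D|^{q+p}\,d\mu+\iint\eta^p|D|^{q+p}S^p\,d\mu\,dt
\le C\big(I_q(\cU,\delta)+\delta^{\beta q/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\phi(x,y)$ be bounded and compactly supported in $\Omega\times\Omega$, with
$X^x\phi,X^y\phi\in L^p$. Use $\phi(\cdot,y)$ in \eqref{eq:moll} and integrate in $y$. Since
$V_1^h$ does not depend on $y$, \eqref{eq:parts} gives
$\int V_1^h\cdot X^y\phi\,dy=-\int\omega(y)\cdot V_1^h\,\phi\,dy$. Adding the two identities,
we get
\[
\int\big(\partial_tu_1^h\,\phi+V_1^h\cdot Z\phi\big)\,d\mu
=\int\big(f^h(x,t)-\omega(y)\cdot V_1^h\big)\phi\,d\mu.
\]
The same identity holds for $u_2$, with $x$ and $y$ interchanged. Thus $u_1$ and $u_2$ solve
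equations built on the same vector fields $Z$.

Let $\Psi$ be as in Lemma~\ref{lem:pointwise}, with $k=q+p>2$. In the identity for $u_i$ take
$\phi=\eta^p\Psi_i(u_1^h,u_2^h)$, and add the results. The time derivatives combine to give
$\eta^p\partial_t[\Psi(u_1^h,u_2^h)]$. Integrate over $(0,\tau)$, integrate this term by
parts, and let $h\to0$. The limit exists because $u^h\to u$ boundedly a.e., $Xu^h\to Xu$ in
$L^p_{loc}$, and $V^h\to V$ in $L^{p'}_{loc}$. Using \eqref{eq:cutoff} and the bound
$\Psi+|\Psi_1|+|\Psi_2|\le C|D|^{k-1}$, we find that for a.e.\ $\tau$,
\[
\int\eta^p\Psi\,d\mu\Big|_{t=\tau}
+\int_0^\tau\!\!\int\eta^p\sum_{i,j}\Psi_{ij}V_i\cdot\xi_j\,d\mu\,dt
\le C\int_0^\tau\!\!\int\eta^{p-1}|D|^{k-1}(1+S^{p-1})\,d\mu\,dt.
\]
We estimate the left side by Lemma~\ref{lem:pointwise}. The resulting error is at most
$C\delta^{\beta k/2}$, since $\iint\eta^pS^p\,d\mu\,dt\le C$ by \eqref{eq:cacc}. On the right,
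Young's inequality and the boundedness of $D$ give
\[
C\eta^{p-1}|D|^{k-1}(1+S^{p-1})\le\tfrac c2\eta^p|D|^kS^p+C|D|^{k-p}\one_{\supp\eta}.
\]
The first term is absorbed by the left side. The integral of the second is at most
$CI_q(\cU,\delta)$.
\end{proof}

\section{H\"older continuity of weak solutions}\label{sec:holder}

In this section we prove Theorem~\ref{thm:holder}. We first turn \eqref{eq:energy} into a
gain of integrability for the difference $D$. We then iterate to get continuity in space,
and finally we use the equation to get continuity in time.

\subsection{Gain of integrability}
Call a pair $(q,\gamma)$ \emph{admissible} if $q\ge p$, $0<\gamma\le\beta q/2$, and for every
$\cU\Subset\Omega_T$ we have $I_q(\cU,\delta)\le C\delta^\gamma$ for all small $\delta$. Let
$\kappa=1+1/\sigma'$.

The fields $Z$ need not satisfy a Sobolev inequality on $\Omega\times\Omega$. We therefore
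apply \eqref{eq:sob} to an average in $y$, and then recover $D$ by the triangle inequality.

\begin{lem}\label{lem:step}
If $(q,\gamma)$ is admissible, then so is $(\kappa(q+2p),\kappa\gamma)$.
\end{lem}

\begin{proof}
The restrictions on the exponents are clearly preserved. Given $\cU'\Subset\Omega_T$, choose
$\cU$ and $\zeta$ as above with $\zeta=1$ near $\overline{\cU'}$. Let $\ell=(q+2p)/p$ and
\[
G(x,t)=\delta^{-N}\int\eta|D|^\ell\,dy.
\]
Applying \eqref{eq:parts} in the variable $y$, we get
\[
XG=\delta^{-N}\int\big(Z(\eta|D|^\ell)+\omega(y)\,\eta|D|^\ell\big)\,dy.
\]
Now $|ZD|\le S$ and $p(\ell-1)=q+p$. So by \eqref{eq:cutoff}, Jensen's inequality and the
boundedness of $D$,
\[
|XG|^p\le C\delta^{-N}\int\big(\eta^p|D|^{q+p}S^p+|D|^q\one_{\supp\eta}\big)\,dy,\qquad
G^p\le C\delta^{-N}\int\eta^p|D|^{q+p}\,dy.
\]
Proposition~\ref{prop:energy} then gives
\[
\operatorname*{ess\,sup}_t\|G(t)\|_p^p+\int\|XG(t)\|_p^p\,dt\le C\delta^\gamma.
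\]
By H\"older's inequality and \eqref{eq:sob},
\begin{equation}\label{eq:G}
\iint G^{\kappa p}\,dx\,dt\le\int\|G(t)\|_{\sigma p}^p\|G(t)\|_p^{p/\sigma'}\,dt
\le C\delta^{\kappa\gamma}.
\end{equation}

Let $(x,t)\in\cU'$ and $|x-y|<\delta/4$. If $z\in B(x,\delta/4)$ and $\delta$ is small, then
$\eta(x,z,t)=\eta(y,z,t)=1$. Average the inequality
\[
|u(x,t)-u(y,t)|^\ell\le2^\ell\big(|u(x,t)-u(z,t)|^\ell+|u(y,t)-u(z,t)|^\ell\big)
\]
over these $z$. The result is $|D|^\ell\le C(G(x,t)+G(y,t))$. Raising this to the power
$\kappa p$ and using \eqref{eq:G}, we conclude that
$I_{\kappa p\ell}(\cU',\delta/4)\le C\delta^{\kappa\gamma}$.
\end{proof}

\subsection{Continuity in space}
Apply \eqref{eq:sub} to $\zeta(\cdot,t)u(\cdot,t)$ and integrate in $t$, using
\eqref{eq:cacc}. This shows that
\[
(q_0,\gamma_0)=\big(p,\ p\min\{\varepsilon,\beta/2\}\big)
\]
is admissible. By Lemma~\ref{lem:step}, so are the pairs $(q_n,\gamma_n)$ defined by
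$q_{n+1}=\kappa(q_n+2p)$ and $\gamma_n=\kappa^n\gamma_0$. Since $\kappa'=1+\sigma'$, we have
$q_n=p(3+2\sigma')\kappa^n-2p(1+\sigma')$. Hence
\[
\lim_{n\to\infty}\frac{\gamma_n-N}{q_n+p}=\frac{\min\{\varepsilon,\beta/2\}}{3+2\sigma'}.
\]
Fix $n$ such that the quotient on the left exceeds $\alpha$.

Fix a compact cylinder in $\Omega_T$ and choose $\zeta=1$ near it. Apply \eqref{eq:energy}
with $q=q_n$. For a.e.\ $t$, all small dyadic $\delta$, and all balls $B=B(x_0,\delta/4)$ with
$(x_0,t)$ near the cylinder, we obtain
\[
\frac1{|B|^2}\int_B\int_B|u(x,t)-u(y,t)|^{q_n+p}\,dx\,dy
\le C\delta^{\gamma_n-N}\le C\delta^{\alpha(q_n+p)}.
\]
By Campanato's characterization of H\"older spaces \cite[Chapter~2]{Giu}, the functions
$u(\cdot,t)$ are bounded in $C^\alpha$ on the cylinder, uniformly for a.e.\ $t$.

\subsection{Continuity in time}
Let $u_\delta$ be the mollification of $u$ in space at scale $\delta$. By the previous step,
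$|u-u_\delta|\le C\delta^\alpha$ locally. Test the equation with the mollifier. Since $V$ is
locally bounded in $L^{p'}$ by \eqref{eq:cacc}, we get
\[
|u_\delta(x,t)-u_\delta(x,s)|\le C\delta^{-N-1}|t-s|^{1/p}
\]
for a.e.\ $s$ and $t$. The choice $\delta^{N+1+\alpha}=|t-s|^{1/p}$ gives \eqref{eq:holder}.
This completes the proof of Theorem~\ref{thm:holder}.

\section{H\"older estimates and the Sobolev inequality}\label{sec:equiv}

\subsection{Proof of Theorem~\ref{thm:equiv}}
Theorem~\ref{thm:holder} shows that (i) implies (ii), and (ii) contains (iii). The statement
about (iv) is Proposition~\ref{prop:sob}. It remains to show that (iii) implies (i).

Fix $K\subset U\Subset\Omega$ with $K$ compact. We may assume that $|h|$ is small. First let
$\varphi$ be a Lipschitz function supported in $K$ with $0\le\varphi\le1$. For $\lambda\ge1$,
let $u$ minimize
\[
\int_U\big(|Xu|^p+\lambda^p|u-\varphi|^p\big)\,dx
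\]
over $W^{1,p}_X(U)$. By truncation, $0\le u\le1$. Comparison with $\varphi$ gives
$\|u-\varphi\|_{L^p(U)}\le\lambda^{-1}\|X\varphi\|_p$. The function $\lambda^{-p'}u$ solves the
equation in (iii) with $|f|\le1$. So the $C^\alpha$ norm of $u$ near $K$ is at most
$C\lambda^{p'}$. The difference $\varphi(\cdot+h)-\varphi$ vanishes outside a set of measure
at most $2|\{\varphi>0\}|$. Therefore
\[
\|\varphi(\cdot+h)-\varphi\|_p
\le2\lambda^{-1}\|X\varphi\|_p+C\lambda^{p'}|h|^\alpha|\{\varphi>0\}|^{1/p}.
\]
With $\varepsilon=\alpha/(1+p')$ and $\lambda=|h|^{-\varepsilon}$, this becomes
\begin{equation}\label{eq:restricted}
\|\varphi(\cdot+h)-\varphi\|_p^p
\le C|h|^{\varepsilon p}\big(\|X\varphi\|_p^p+|\{\varphi>0\}|\big).
\end{equation}

We pass to general $\varphi$ by the usual truncation argument (cf.\ \cite{BCLS}). It is enough
to consider $\varphi\ge0$. For $j\in\mathbb Z$ let $\varphi_j=\min\{(\varphi-2^j)_+,2^j\}$. Then
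\[
|\varphi(x)-\varphi(y)|\le4\sup_j|\varphi_j(x)-\varphi_j(y)|.
\]
Indeed, if the larger of the two values lies in $(2^i,2^{i+1}]$, it suffices to consider
$j=i-1$ and $j=i$. Apply \eqref{eq:restricted} to $2^{-j}\varphi_j$, multiply by $2^{jp}$, and
sum over $j$. Since
\[
\sum_j\|X\varphi_j\|_p^p=\|X\varphi\|_p^p,\qquad
\sum_j2^{jp}|\{\varphi>2^j\}|\le C\|\varphi\|_p^p,
\]
we obtain \eqref{eq:sub}. \qed

\subsection{Proof of Theorem~\ref{thm:semigroup}}
Since $1/v$ is locally bounded, \eqref{eq:CMSsob} implies \eqref{eq:sob}. By \eqref{eq:CMS},
all the conditions of Theorem~\ref{thm:equiv} therefore hold. By \eqref{eq:ultra} we may
restart the solution at a positive time and assume that $u_0$ is bounded.

We claim that $t\mapsto u(t)$ is locally Lipschitz from $(0,\infty)$ to $L^\infty$. For $p\ne2$
we use the argument of B\'enilan and Crandall \cite{BC}. The solution with datum $\lambda u_0$,
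$\lambda>0$, is $\lambda u(\lambda^{p-2}t)$. By complete accretivity the semigroup is a
contraction in $L^\infty$. Hence
\[
\|u(\lambda^{p-2}t)-u(t)\|_\infty\le2|\lambda-1|\,\|u_0\|_\infty,
\]
which proves the claim. For $p=2$ the semigroup is linear and self-adjoint, so $u$ is smooth
in $t>0$ with values in $L^2_v$. The claim then follows from \eqref{eq:ultra} with $q_0=2$,
applied to differences.

Thus, for a.e.\ $t$, the function $u(t)$ is a bounded weak solution of the elliptic equation
with right side $-v\,\partial_tu(t)$. This right side is locally bounded, locally uniformly in
$t>0$. Condition (iii) gives locally uniform H\"older estimates in $x$, and the claim gives
the estimate in $t$. \qed

\section{A discontinuous solution}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. Points of $\R^3$ are written $(x,y,z)$. A
star denotes the reflection $(x,y,z)\mapsto(x,-y,-z)$, applied to sets or to functions. We
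will trap a solution between a supersolution and a reflected copy of it. We construct the
supersolution together with its flux, and choose $A$ afterwards.

\begin{prop}\label{prop:barrier}
Given $p$ and $k$, there exist an even integer $s>0$, functions $a(x),b(x,y)\ge x^s$ of class
$C^k$ that are even in each variable, and a locally Lipschitz function $\psi\ge0$ on a box
$\Omega^+=(0,x_0)\times(-1,1)^2$, with the following properties. Let $E=\{\psi<1\}$.
\begin{itemize}
\item[(a)] $E\cap E^*=\emptyset$, $X\psi\in L^p(E)$, and $\psi\le1/4$ along a sequence tending
to the origin.
\item[(b)] There is a measurable $W:E\to\R^3$ such that, a.e.\ in $E$,
\[
W_1\ge0,\qquad|W|\le C|X\psi|^{p-1},\qquad-W\cdot X\psi\ge C^{-1}|X\psi|^p>0.
\]
\item[(c)] The vector field $\mathbf W=\sum_jW_jX_j$ satisfies $\dv\mathbf W\ge0$ in $E$, in the
sense of distributions.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:example}}
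We first check Hypothesis~\ref{hyp:sub}. Translations in $x$ are controlled by $X_1$. For
$h=(0,h_2,h_3)$ and $\rho>0$, we treat the sets $|x|<\rho$ and $|x|\ge\rho$ separately and get
\[
\|\varphi(\cdot+h)-\varphi\|_p\le C_K\big(\rho^{1/p}+|h|\rho^{-s}\big)\|X\varphi\|_p.
\]
The choice $\rho=|h|^{1/(s+1)}$ gives \eqref{eq:sub}.

On $E$ put $\xi=X\psi$ and $\xi'=-(-W\cdot\xi)^{(2-p)/p}W$, and define
\[
A=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\xi'\otimes\xi'}{\xi'\cdot\xi}.
\]
By (b), $|\xi'|\le C|\xi|$ and $\xi'\cdot\xi\ge C^{-1}|\xi|^2$, so $A$ satisfies \eqref{eq:ell}.
Also $A\xi=\xi'$, which gives $\cA(\cdot,X\psi)=-W$. Define $A$ on $E^*$ by reflection, and let
$A=I$ on the rest of $\Omega^+$. Finally, extend $A$ and $\bar\psi=\min\{\psi,1\}$ to
$\Omega=(-x_0,x_0)\times(-1,1)^2$ by reflection in $x$. In both reflections $A$ is conjugated by
the corresponding diagonal matrix of signs, so that the energy
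\[
\mathcal E(u)=\int_\Omega\langle AXu,Xu\rangle^{p/2}
\]
is invariant. By (a), $\bar\psi\in W^{1,p}_X(\Omega)$.

We claim that $\bar\psi$ is a supersolution. Let $0\le\phi\in C_c^\infty(\Omega)$. Let $g_1$ be a
nondecreasing Lipschitz cutoff that vanishes near $0$, and $g_2$ a nonincreasing one that
vanishes near $1$. Test (c) with $g_1(x)g_2(\psi)\phi$. By (b), the terms containing $g_1'$ and
$g_2'$ are nonnegative. Hence $\int_Eg_1g_2\,W\cdot X\phi\le0$. Letting $g_1$ and $g_2$ increase
to $1$, we get $\int_{\Omega^+}\cA(\cdot,X\bar\psi)\cdot X\phi\ge0$. The same holds on the other
half of $\Omega$, which proves the claim.

By symmetry, $\underline\psi=1-\bar\psi^*$ is a subsolution. Since $E\cap E^*=\emptyset$ and
$\psi\ge0$, we have $\underline\psi\le\bar\psi$. Let $u$ minimize $\mathcal E$ among the functions
in $W^{1,p}_X(\Omega)$ that lie between $\underline\psi$ and $\bar\psi$. Let $g=u+\phi$ with
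$\phi\in C_c^\infty(\Omega)$. Then $(g-\bar\psi)_+$ has compact support, so by convexity
$\mathcal E(\max\{g,\bar\psi\})\ge\mathcal E(\bar\psi)$. Equivalently,
$\mathcal E(\min\{g,\bar\psi\})\le\mathcal E(g)$. In the same way, taking next the maximum with
$\underline\psi$ does not increase the energy. Hence $\mathcal E(u)\le\mathcal E(u+\phi)$, and $u$
is a weak solution.

By (a), every neighborhood of the origin contains a nonempty open set on which $u\le1/3$ a.e.,
and another on which $u\ge2/3$ a.e. \qed

\subsection{Proof of Proposition~\ref{prop:barrier}}
The set $E$ is built in stages, and for most values of $x$ it lies in $\{z>0\}$. In each stage a
narrow tube in $E$ is first moved into $\{y>0\}$. This keeps it away from $E^*$ while it is lifted
to much larger values of $z$. These moves require a large flux, which we then spread over a wide
range of $y$.

Let $J(\tau)=\min\{2,(2-\tau)_+\}$. Fix a smooth nondecreasing function $\vartheta$ equal to $0$ on
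$(-\infty,0]$ and to $1$ on $[1,\infty)$. We choose large integers $M$, $M'$, $s$ (even) and $n_0$,
in this order, depending on $p$ and $k$. For $n\ge n_0$ let
\begin{gather*}
r_n=2^{-2^n},\qquad c_n=r_n^M,\qquad Y_n=c_nr_n^{-3},\qquad H_n=r_n^{M'},\\
S_n=\frac18+5\sum_{j=n_0}^{n-1}r_j,\qquad m_n=1+2\sum_{j>n}r_j,
\end{gather*}
and let $x_0=r_{n_0}$. Note that $r_{n-1}=\sqrt{r_n}$ and $4Y_n\le c_{n-1}$.

\smallskip\noindent\emph{The profiles.}
With $z_-=\max\{-z,0\}$, put
\[
B_n(y,z)=\min\big\{2,\ S_n+r_n\big(e^{|y|/c_n}+e^{z_-/H_n}\big)+J(z/H_{n+1})\big\}.
\]
Let $P_{n_0}=B_{n_0}$, and for $n>n_0$ let
\[
P_n=\begin{cases}
B_n,&|y|\le Y_n,\\
\min\{2,\ P_{n-1}+J(|y|/Y_n-2)\},&|y|\ge Y_n.
\end{cases}
\]
Then $1/8\le P_n\le2$. We have $P_n=2$ if $z\le0$ or $Y_n\le|y|\le2Y_n$, and $P_n=P_{n-1}$ if
$|y|\ge4Y_n$. By induction,
\begin{equation}\label{eq:Plip}
|\partial_zP_n|\le1/H_{n+1},\qquad|\partial_yP_n|\le2/c_n,\qquad
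|\partial_yP_n|\le2/Y_n\ \text{ for }|y|\ge Y_n.
\end{equation}
Moreover,
\begin{equation}\label{eq:Plow}
P_{n-1}\le S_{n-1}+(e+1)r_{n-1}\le S_n-r_n\qquad\text{if }|y|\le Y_n\text{ and }z\ge2H_n.
\end{equation}

Fix $n>n_0$. Write $r,c,Y,H$ for $r_n,c_n,Y_n,H_n$, and let $L=\log(1/r)$. On the slab
$r\le x\le\sqrt r$ we will define $\psi=\Pi-x$, where $\Pi$ is Lipschitz, equals $P_n$ at $x=r$,
and equals $P_{n-1}$ at $x=\sqrt r$. Unless we say otherwise, $a=b=x^s$. In all the formulas below,
$|\partial_y\Pi|+|\partial_z\Pi|\le C/H_{n+1}$. So for $s>4M'+2$, the term $x^s$ in $a$ and $b$
contributes at most $1$ to $|X\psi|$.

\smallskip\noindent\emph{Step 1: moving the tube.}
Let $r\le x\le x_1=2r-r^6$. Put $\tau=2r-x$, and define $t\in[0,5]$ by $\tau=r^{1+t}$. Let
\begin{gather*}
y_0(x)=4cL\,\vartheta(t),\qquad z_0(x)=4HL\,\vartheta(t-4),\\
a=x^s+y_0',\qquad b=x^s+z_0'\,\vartheta(2-|y|/Y).
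\end{gather*}
Then $0\le y_0'\le Cc/\tau$, with $y_0'=0$ for $\tau\le r^2$. Similarly $0\le z_0'\le CH/\tau$, with
$z_0=0$ for $\tau\ge r^5$. Let $\lambda(x)$ equal $1$ for $\tau\ge r^2$, equal $0$ for $\tau\le r^5$,
and be affine in between. For $|y|\ge Y$ let $\Pi=P_n$. For $|y|\le Y$ let
\[
\Pi=\min\big\{2,\ S_n+\sqrt{r\tau}\,\Sigma+\lambda J(z/H_{n+1})\big\},\qquad
\Sigma=e^{|y-y_0|/c}+e^{(z-z_0)_-/H}.
\]
Since $\sqrt{r\tau}\ge r^{7/2}$, at points with $|y|\le Y$ and $\Pi<2$ we have
\begin{equation}\label{eq:tube}
|y-y_0|\le(\tfrac72L+1)c,\qquad z\ge z_0-(\tfrac72L+1)H.
\end{equation}
In particular $\Pi=2$ near $|y|=Y$, so $\Pi$ is continuous. In this range of $x$, the set $E$
consists of a tube in $\{|y|<Y\}$ and an outer part in $\{|y|>2Y\}$. The outer part lies in
$\{z>0\}$. The tube lies in $\{z>0\}$ when $\tau\ge r^2$, and by \eqref{eq:tube} it lies in $\{y>0\}$
when $\tau\le r^2$. Hence $E$ and $E^*$ do not meet here.

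In the outer part let $\mathbf W=m_n\partial_x$. There $\partial_x\psi=-1$ and $b=x^s$, and
$y_0'|\partial_y\psi|\le Cr$ by \eqref{eq:Plip}. So (b) and (c) hold.

In the tube we use the divergence-free field $\mathbf e=\partial_x+y_0'\partial_y+z_0'\partial_z$. It
is a combination of $X_1,X_2,X_3$ with coefficients in $[0,1]$. Since $\mathbf e\Sigma=0$ and
$\lambda z_0'=0$,
\[
\Gamma:=-\mathbf e\psi=1+\tfrac12\sqrt{r/\tau}\,\Sigma+|\lambda'|J(z/H_{n+1}).
\]
The bounds on $y_0'$ and $z_0'$ give $|X_2\psi|+|X_3\psi|\le C\Gamma$. Hence $|X\psi|\approx\Gamma$.
The function
\[
\tilde\Gamma=1+\tfrac12\sqrt{r/\tau}\,\Sigma+r^{-2}\one_{\{\tau<r^2\}}J\big((z-z_0)/H_{n+1}\big)
\]
is nondecreasing along the trajectories of $\mathbf e$. It is comparable to $\Gamma$, because
$|\lambda'|\approx r^{-2}$ for $r^5<\tau<r^2$, while $\sqrt{r/\tau}\ge r^{-2}$ for $\tau\le r^5$.
Therefore (b) and (c) hold in the tube with
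\[
\mathbf W=(m_n+\tilde\Gamma^{p-1})\,\mathbf e.
\]
In the tube $\sqrt{r\tau}\,\Sigma\le2$, and so $\tilde\Gamma\le r^{-7}$.

At $x=x_1$, \eqref{eq:tube} gives $z\ge2H$. So \eqref{eq:Plow} and the definition of $P_n$ yield
\begin{equation}\label{eq:drop}
\begin{aligned}
\Pi(x_1,\cdot)&\ge P_{n-1}&&\text{everywhere},\\
\Pi(x_1,\cdot)&\ge P_{n-1}+r&&\text{where }|y|\le Y\text{ and }\Pi(x_1,\cdot)<2.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: spreading the flux.}
Let $x_1\le x\le2r$. Put $x_2=x_1+r^8$, $x_3=x_2+r^{10}$, and
\[
\nu=\frac1{2p-1},\qquad d=r^{10+(9+1/(p-1))/\nu},\qquad d_1=d\,r^{12}.
\]
The function $\Theta(x)=\vartheta(1+\frac{x-x_2}{d_1})\,\vartheta(1+\frac{x_3-x}{d_1})$ equals $1$ on
$[x_2,x_3]$ and vanishes outside $[x_2-d_1,x_3+d_1]$. Define
\[
w(x)=4Y\Big(1+\frac1d\int_{x_1}^x\Theta\Big)^{1-\nu},\qquad
\gamma=\frac{d\,r^{-9}}{4(1-\nu)Y},\qquad a=x^s+w'.
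\]
Direct computation gives $w'\le4Y/d$, $\gamma w\le Cr$, and
\begin{equation}\label{eq:w}
\begin{gathered}
(\gamma w')^{p-1}=(r^{-9}\Theta)^{p-1}(4Y/w)^{1/2},\\
\gamma w'(x_2)\ge r^{-9}/2,\qquad(\gamma w')^{p-1}\le r\ \text{ for }x\ge x_3.
\end{gathered}
\end{equation}
Let $F(y,z)=\Pi(x_1,y,z)-P_{n-1}+\gamma(4Y-|y|)_+$. By \eqref{eq:drop}, $0\le F\le3$. Also $F=0$ for
$|y|\ge4Y$, and $|\partial_yF|\le C/c$. We continue $\Pi$ by
\[
\Pi=P_{n-1}-\gamma(w-|y|)_++r^{-8}(x_2-x)_+F.
\]
Then
\[
\Gamma:=-\partial_x\psi=1+r^{-8}F\one_{\{x<x_2\}}+\gamma w'\one_{\{|y|<w\}}.
\]
Where $w'\ne0$ we have $(x_2-x)_+\le d_1$. So for $M$ large,
\begin{equation}\label{eq:lateral}
w'|\partial_y\psi|\le\gamma w'\one_{\{|y|<w\}}
+\frac{4Y}d\Big(\frac2{c_{n-1}}+\frac{Cd_1}{r^8c}\Big)\le\Gamma.
\end{equation}
Hence $|X\psi|\approx\Gamma$. Let
\[
\mathbf e_1=\partial_x+\frac{yw'}{2w}\partial_y,\qquad
\mathbf W'=(\gamma w')^{p-1}\one_{\{|y|<w\}}\,\mathbf e_1,
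\]
and define
\[
\mathbf W=\begin{cases}
\big(m_n+(r^{-8}F)^{p-1}\big)\partial_x+\mathbf W',&x_1<x<x_2,\\
m_n\partial_x+2\mathbf W',&x_2<x<x_3,\\
m_{n-1}\partial_x,&x_3<x\le2r.
\end{cases}
\]
In each case $|W|\approx W_1\approx\Gamma^{p-1}$. By \eqref{eq:lateral},
$-\mathbf e_1\psi\ge\Gamma/2$ for $|y|<w$. Thus (b) holds.

We now check (c). The field $w^{-1/2}\mathbf e_1$ is divergence free, and its trajectories are the
curves $y=\mathrm{const}\cdot w^{1/2}$. For $x<x_3$, both $\Theta$ and $\one_{\{|y|<w\}}$ are
nondecreasing along them. So by \eqref{eq:w}, $\dv\mathbf W'\ge0$ for $x<x_3$. It remains to see that
$W_1$ does not jump down across any of the planes at which its formula changes.
\begin{itemize}
\item At $x=r$, it passes from $m_n$ to at least $m_n$.
\item At $x=x_1$, in the tube, \eqref{eq:drop} gives $r^{-8}F\ge r^{-7}\ge\tilde\Gamma$. In the outer
part it is enough that $F\ge0$.
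\item At $x=x_2$, \eqref{eq:w} gives $\gamma w'\one_{\{|y|<w\}}\ge r^{-8}F$.
\item At $x=x_3$, \eqref{eq:w} gives $m_n+2(\gamma w')^{p-1}\le m_n+2r=m_{n-1}$.
\end{itemize}

\smallskip\noindent\emph{Step 3: reaching the next profile.}
For $2r\le x\le\sqrt r$ let
\[
\Pi=P_{n-1}-\frac{\sqrt r-x}{\sqrt r-2r}\,\gamma\big(w(2r)-|y|\big)_+,\qquad
\mathbf W=m_{n-1}\partial_x.
\]
Since $\gamma w\le Cr$, we have $1/2\le-\partial_x\psi\le1$. So (b) and (c) hold. In Steps~2 and~3 we
have $\Pi\ge P_{n-1}-Cr$. Hence $E$ lies in $\{z>0\}$ there and does not meet $E^*$.

\smallskip\noindent\emph{Conclusion.}
The constants in (b) do not depend on $n$. If $n_0$ is large, then $\psi\ge0$ and
\[
\psi(r_n,0,2H_{n+1})=S_n+r_n\le1/4.
\]
In the $n$th slab, $|X\psi|\le Cr_n^{-9}$ on $E$, and $|X\psi|\le C$ unless $|y|\le c_nr_n^{-C_0}$,
where $C_0$ depends only on $p$. So $X\psi\in L^p(E)$ if $M$ is large. This proves (a).

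Finally, the functions added to $x^s$ in the $n$th slab extend by zero to smooth functions. Those
added to $a$ have $C^k$ norm at most $Cc_nr_n^{-C_1}$, with $C_1=C_1(p,k)$. The one added to $b$ has
$C^k$ norm at most $CH_nr_n^{-C_2}$, with $C_2=C_2(k,M)$. Taking first $M$ and then $M'$ large makes
these norms summable in $n$. After even extension in $x$, the functions $a$ and $b$ are therefore of
class $C^k$. \qed

\end{document}
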